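# Flag permutation modules and principal series over arbitrary infinite fields

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Throughout, $k$ is an infinite field and $F$ is any field. Modules are $F$-linear representations of abstract groups, and $\operatorname{Ind}_H^GA=F[G]\otimes_{F[H]}A$. The group $G$ is of one of two kinds.

* **(R)** $G=\mathbf G(k)$ for a connected reductive $k$-group $\mathbf G$, not necessarily split. Here $T$ is a maximal split torus, $L$ is its centralizer, and $P=L\ltimes U$ is a minimal parabolic subgroup, all taken on $k$-points.
* **(KM)** $G$ is a minimal split Kac–Moody group over $k$, with linearly independent simple roots and linearly independent simple coroots. Here $L=T$ is the standard torus and $P=T\ltimes U$ is the positive Borel subgroup.

Let $(W,S)$ be the (relative) Weyl group, $\alpha_s$ the simple roots, and $U_\beta$ the root groups. For $J\subseteq S$ let $W_J$ and $P_J$ be the standard parabolic subgroups. Put $G_s=\langle U_{\alpha_s},U_{-\alpha_s}\rangle$.

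### Previous results

Chen and Dong [CD1, CD2] proved that $F[G/P]$ has $2^{|S|}$ pairwise non-isomorphic composition factors when $G$ is reductive and $k=\overline{\mathbb F}_q$. Dong [Do] extended this to all algebraically closed $k$.

Over an arbitrary infinite field, Putman and Snowden [PS] proved that one of these factors, the Steinberg module, is simple. Bezrukavnikov and Rovinsky [BR] treated permutation modules on Grassmannians.

For modules induced from nontrivial characters, the results I know concern $k=\overline{\mathbb F}_q$. Chen and Dong [CD3] found the composition factors in cross characteristic. For $F=k$ and rational characters, they decided when the length is finite and found the factors in that case. Chen [Ch] determined the simple quotient for $F=k$ and all characters.

### New results

Let $\sigma$ be a simple $L$-module, of any dimension, on which $T$ acts by a character $\theta:T\to F^\times$. Inflate $\sigma$ to $P$ and put
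$$M=M(\sigma)=\operatorname{Ind}_P^G\sigma,\qquad M^s=\operatorname{Ind}_P^{P_s}\sigma,$$
$$S(\sigma)=\{s\in S: L\cap G_s\text{ acts trivially on }\sigma\},\qquad \mathcal S=\{J\subseteq S(\sigma):W_J\text{ is finite}\}.$$
In §4 we define a submodule $X_J\subseteq M$ for each $J\in\mathcal S$. For trivial $\sigma$, it is generated by $\eta_J=\sum_{z\in W_J}(-1)^{\ell(z)}zP$.

**Theorem A.** *Assume*
$$M^s\text{ is simple for every }s\notin S(\sigma).\tag{$*$}$$
*This holds if $\sigma$ is trivial. It holds for every $\sigma$ if $\operatorname{char}F\ne\operatorname{char}k$. Then:*

1. *The map $\mathcal J\mapsto\sum_{J\in\mathcal J}X_J$ is a bijection from the upward closed subsets of $\mathcal S$ onto the set of all submodules of $M$.*
2. *The modules $E_J=X_J/\sum_{K\supsetneq J}X_K$, for $J\in\mathcal S$, are simple and pairwise non-isomorphic. They are the composition factors of $M$, each occurring once.*

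In particular, **$F[G/P]$ has exactly $2^{|S|}$ composition factors for every connected reductive group over every infinite field**, and all its submodules are determined. For Kac–Moody groups, its length is the number of spherical subsets of $S$.

Call a character $k^\times\to F^\times$ *polynomial* if it is a product $\iota_1\cdots\iota_m$ of $m\ge0$ field embeddings of $k$ into an extension of $F$. In cross characteristic only the trivial character is polynomial. When $G$ is split, which includes (KM), we have $\sigma=\theta$, and we put
$$\theta_s=\theta\circ\alpha_s^\vee,\qquad \Pi(\theta)=\{s\in S:\theta_s\text{ is polynomial}\}.$$
In this case $S(\theta)=\{s:\theta_s=1\}\subseteq\Pi(\theta)$.

**Theorem B.** *Let $G$ be split, and let $k$, $F$ and $\theta$ be arbitrary.*

1. *$M(\theta)$ is simple if and only if $\Pi(\theta)=\varnothing$.*
2. *Condition $(*)$ holds if and only if $\Pi(\theta)=S(\theta)$.*
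3. *If $\operatorname{char}k>0$, then $M(\theta)$ has finite length if and only if $(*)$ holds.*

**Theorem C.** *Let $G$ be split reductive, let $k$ be algebraic over $\mathbb Q$, and let $F$ be algebraically closed of characteristic $0$. For every $\theta$, the module $M(\theta)$ has exactly $2^{|\Pi(\theta)|}$ composition factors, and they are pairwise non-isomorphic.*

Outside the setting of Theorem C, we do not determine the composition factors when $(*)$ fails.

The modules $X_J$ and $E_J$ go back to Xi [Xi]. Descending through Bruhat cells, with the dichotomy used in Lemma 7, comes from [CD2]. Contracting a unipotent group by a cocharacter comes from [PS]. Our main tool is the Clifford-type Lemma 1, which we use in the spirit of Bergelson's PET induction [Be]. It gives a proof for $F[G/P]$ that is the same in all characteristics, answering Question (1) of [CD2, §6].

We say that two subspaces *meet* if their intersection is nonzero.

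## 2. Modules over nilpotent groups

**Lemma 1.** *Let $H$ be a subgroup of a nilpotent group $\Gamma$, and let $A$ be a $\Gamma$-module generated by $A^H$. Then every nonzero subquotient of $A$ has a nonzero $H$-fixed vector.*

*Proof.* The hypothesis passes to quotients, so it suffices to treat a submodule $B\neq0$. Induct on the length $c$ of a subnormal chain $H=H_0\lhd\dots\lhd H_c=\Gamma$. The case $c=0$ is trivial.

Let $K=H_{c-1}$, and let $A_0$ be the $K$-submodule generated by $A^H$. Then $A$ is the sum of the $K$-submodules $gA_0$. Choose $g_1,\dots,g_n$, with $n$ minimal, such that
$$B'=B\cap(g_1A_0+\dots+g_nA_0)\ne0.$$
After translating, we may assume $g_n=1$. Put $C=\sum_{i<n}g_iA_0$. By minimality $B'\cap C=0$, so $B'$ embeds in $(A_0+C)/C$. This $K$-module is generated by $H$-fixed vectors, so $(B')^H\neq0$ by induction. ∎

A *contracted group* is a subgroup $N\subseteq GL_d(k)$ normalized by a cocharacter $\lambda(t)=\operatorname{diag}(t^{m_1},\dots,t^{m_d})$, such that $(u-1)_{ij}=0$ for all $u\in N$ unless $m_i>m_j$. For $u\in N$, the map
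$$u(t)=\lambda(t)u\lambda(t)^{-1}$$
extends to a polynomial map $k\to N$ with $u(0)=1$.

Let $\Gamma$ be the group of matrices $\gamma$ over $k[t]$ with $\gamma(k)\subseteq N$ and $\deg(\gamma-1)_{ij}\le m_i-m_j$. It contains every $u(t)$, and the additive group $k$ acts on it by translating $t$.

The group $\Gamma\rtimes k$ is nilpotent. To see this, assume without loss that all $m_i\ge1$. The group acts faithfully on the span of the vectors $t^le_i$ with $0\le l\le m_i$. The action is unitriangular when these vectors are ordered by $2m_i-l$.

For an $N$-module $A$, let $\mathcal A$ be the span of the functions $k\to A$ of the form $t\mapsto\gamma(t)a$, with $\gamma\in\Gamma$ and $a\in A$. It is a $\Gamma\rtimes k$-module under pointwise multiplication and translation.

**Lemma 2.** *Every nonzero $\Gamma\rtimes k$-submodule of $\mathcal A$ contains a nonzero constant function. Consequently, if $\sum_iu_i(t)a_i=0$ for all $t\ne0$, then $\sum_ia_i=0$.*

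*Proof.* The constants generate $\mathcal A$, and they are exactly the translation-fixed vectors. So Lemma 1 applies with $H=k$. The finitely supported functions in $\mathcal A$ form a submodule with no nonzero constant, since $k$ is infinite. This submodule is therefore zero. ∎

The second assertion is a form of [PS, Theorem B].

**Lemma 3.** *Let $N$ be contracted and let $A$ be a vector space. Let $V\subseteq F[N]\otimes A$ be a subspace stable under left multiplication by $N$ and under the maps $u\otimes b\mapsto u(t)\otimes b$ for $t\neq0$. If $a\ne0$ is the coefficient of $1\in N$ in an element of $V$, then $V$ meets $F[N]\otimes a$.*

*Proof.* Let the element be $1\otimes a+\sum_{y\in Y}y\otimes a_y$, where $1\notin Y$. We may assume $m=|Y|\geq1$. Suppose the conclusion fails. Then the vectors $g\otimes a$, for $g\in N$, are linearly independent modulo $V$.

Each map $t\mapsto y(t)$ has finite fibres. So for any $n$ we can choose $t_1,\dots,t_n\in k^\times$ such that the sets $Y_j=\{y(t_j):y\in Y\}$ are pairwise disjoint. Let $D$ be their union. Nilpotent groups are amenable, so there is a finite nonempty $\Omega\subseteq N$ with $|\Omega D|\le2|\Omega|$.

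Choose $Z\subseteq\Omega D$ at random, including each element independently with probability $p=1/(4m)$. Call $g\in\Omega$ *good* if $gY_j\subseteq Z$ for some $j$. This has probability $1-(1-p^m)^n$.

If $g$ is good, then modulo $V$ the vector $g\otimes a$ lies in the span of the $z\otimes a_y$ with $z\in Z$ and $y\in Y$. Hence there are at most $m|Z|$ good elements. Taking expectations gives
$$1-(1-p^m)^n\le2mp=\tfrac12,$$
which is false for large $n$. ∎

**Lemma 4.** *Let $\chi:k^\times\to F^\times$ be a nontrivial character, extended by $\chi(0)=0$. If the translates $\chi(\,\cdot+x)$, for $x\in k$, are linearly dependent, then $\chi$ is polynomial.*

*Proof.* Let the group algebra of $(k,+)$, with basis $[x]$, act on functions by translation. The annihilator $\mathfrak a$ of $\chi$ is a nonzero ideal, stable under $[x]\mapsto[tx]$ for $t\ne0$.

Multiply a nonzero element of $\mathfrak a$ by a suitable $[x]-[x']$. This gives $\sum_{i=0}^nc_i[x_i]\in\mathfrak a$ with distinct $x_i$, with $x_0=0$, $c_0\ne0$ and $\sum c_i=0$. Then $g(t)=\sum c_i[tx_i]$ lies in $\mathfrak a$ for all $t\in k$.

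Given $h_1,\dots,h_n\in k$, apply successively the operators
$$g(t)\mapsto g(t+h_i/x_i)-[h_i]g(t).$$
The $i$-th operator kills the $i$-th term and multiplies each other term by a factor independent of $t$. We obtain $c_0\prod_i(1-[h_i])\in\mathfrak a$. Thus all $n$-fold differences of $\chi$ vanish.

The remaining step is known [DTV, Proposition 10.1], and we include the argument. Write $\Delta_h=[h]-1$. Take $m$ maximal such that $b(h_1,\dots,h_m)=\Delta_{h_1}\cdots\Delta_{h_m}\chi$ is not identically zero. Then $m\geq1$, each $b(h_1,\dots,h_m)$ is a constant function, and $b$ is multi-additive. Moreover
$$b(th_1,\dots,th_m)=\chi(t)\,b(h_1,\dots,h_m).$$
So $b$ defines a nonzero linear form on the ring $F\otimes_{\mathbb Z}k^{\otimes m}$ that kills the ideal generated by the elements $t^{\otimes m}-\chi(t)$. This ideal lies in a maximal ideal. In the residue field, $\chi$ is a product of $m$ embeddings. ∎

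**Lemma 5.** *Let $N$ be contracted, $A$ an $N$-module, and $0\ne a\in A^N$. Suppose a character $\chi$ of $k^\times$ satisfies $\chi(t)a=\sum_iu_i(t)b_i$ for all $t\neq0$, where $u_i\in N$ and $b_i\in A$. Then $\chi$ is polynomial.*

*Proof.* Let $f(t)=\sum_i u_i(t)b_i$. We may assume $\chi(c)\ne1$ for some $c\in k^\times$. Lemma 2, applied to $f(ct)-\chi(c)f(t)$, gives $f(0)=0$. So $f=\chi a$ on all of $k$, where $\chi(0)=0$.

The group $\Gamma$ fixes every translate of $f$. By Lemma 2, the span of these translates contains a nonzero constant, so some combination $\sum c_i\chi(\,\cdot+x_i)$ equals $1$. Subtract its translate by $h$, where $h$ is different from all $x_i-x_j$. This gives a nontrivial linear dependence, and Lemma 4 applies. ∎

## 3. Bruhat cells

We use the standard structure theory in [Bo, §21], [AB] and [Ma]. Let $\Phi$ be the set of non-divisible relative roots in case (R), and the set of real roots in case (KM). All root groups are infinite. Choose representatives $\dot s\in G_s$ satisfying the braid relations ([BT, §6.1], [Ma]), and define $\dot w$ using reduced words.

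Let $R(w)=\{s:ws<w\}$ and $W^J=\{w:R(w)\cap J=\varnothing\}$. Let $w_J$ be the longest element of $W_J$ when $W_J$ is finite. Put
$$\Phi_w=\Phi^+\cap w\Phi^-,\qquad U_w=\langle U_\beta:\beta\in\Phi_w\rangle,\qquad U^w=U\cap\dot wU\dot w^{-1}.$$

The group $U_w$ acts simply transitively on $C_w=PwP/P$. The stabilizer of $wP$ in $U$ is $U^w$, which contains $U_\beta$ for $\beta\in\Phi^+\setminus\Phi_w$. If $\ell(yz)=\ell(y)+\ell(z)$, then $U_{yz}=U_y\cdot\dot yU_z\dot y^{-1}$ with unique factorization. Finally, $\Phi_{w'}\subseteq\Phi_w$ if and only if $\ell(w)=\ell(w')+\ell(w'^{-1}w)$.

We need two further facts.

* $U$ acts on each $C_w$ through a nilpotent group.
* If a cocharacter $\lambda$ of $T$ is positive on $\Phi_w$, then $U_w$ is a contracted group with respect to $\lambda$.

In case (R), the group $U$ is nilpotent, and the second fact is seen in any faithful algebraic representation.

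In case (KM), take an integrable highest weight module over $k$ with regular dominant highest weight. The stabilizer of its highest weight line contains $P$ and no $\dot s$, so it equals $P$. Thus $C_w$ embeds in the projectivization of the sum of the weight spaces of depth at most some $n$. This sum is finite-dimensional and $P$-stable. On it, $U$ acts unitriangularly, $U_w$ acts faithfully, and $u-1$ raises weights by positive multiples of $\beta$ for $u\in U_\beta$. Both facts follow.

As a $P$-module,
$$M=\bigoplus_{w\in W}M_w,\qquad M_w=\bigoplus_{u\in U_w}u\dot w\sigma.$$
As a $U$-module, $M_w$ is a direct sum of copies of $F[C_w]$. By Lemma 1 and the freeness of the $U_w$-action, it has the following properties.

* **(a)** Every nonzero $U$-subquotient has a nonzero $U^w$-fixed vector.
* **(b)** For $\beta\in\Phi_w$, there is no nonzero $U_\beta$-fixed vector.

**Lemma 6 (separation).** *Let $B_w$, for $w\in\Omega\subseteq W$, be $U$-modules satisfying (a) and (b). Then every nonzero $U$-submodule $V$ of $\bigoplus B_w$ meets some $B_w$.*

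*Proof.* Take a minimal finite $\Omega'\subseteq\Omega$ such that $V'=V\cap\bigoplus_{w\in\Omega'}B_w\ne0$. By minimality, $V'$ embeds in $B_w$ for each $w\in\Omega'$.

Suppose $\Omega'$ contains distinct elements $w,w'$. After interchanging them if necessary, there is $\beta\in\Phi_w\setminus\Phi_{w'}$. By (a) for $w'$, the module $V'$ has a nonzero $U_\beta$-fixed vector. This contradicts (b) for $w$. ∎

If $w=sw'>w'$, then $M_{w'}\oplus M_w=\operatorname{Ind}_P^{P_s}M_{w'}$ is a $P_s$-submodule of $M$.

**Lemma 7 (descent).** *Let $\Sigma\subseteq S$ be such that $M^{s'}$ is simple for all $s'\notin\Sigma$. Let $w\in W$, put $J=R(w)\cap\Sigma$, and suppose $w\ne w_J$. Then there is $s\in S$ such that $w'=sw$ satisfies:*

* *$w'<w$ and $R(w')\cap\Sigma=J$;*
* *every nonzero $P_s$-submodule $V$ of $M_{w'}\oplus M_w$ meets $M_{w'}$.*

*Proof.* Write $w=yw_J$ with $1\ne y\in W^J$, and choose $s$ with $sy<y$. Then $w'<w$ and $J\subseteq R(w')\subseteq R(w)$. This gives the first assertion.

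*Case 1: there is $\beta\in\Phi_{w'}\setminus\Phi_w$.* The group $P_s$ permutes the summands of $\operatorname{Ind}_P^{P_s}M_{w'}$ transitively, so $V$ has nonzero projection to $M_{w'}$. If $V\cap M_{w'}=0$, then $V$ embeds in $M_w$, so this projection is a subquotient of $M_w$. By (a) it has a nonzero $U_\beta$-fixed vector. This contradicts (b) for $M_{w'}$.

*Case 2: $\Phi_{w'}\subseteq\Phi_w$.* Then $w=w's'$ with $s'\in S$, and $w'\alpha_{s'}=\alpha_s$. Since $s'\in R(w)\setminus R(w')$, we have $s'\notin\Sigma$. Hence $A=\dot w'M^{s'}$ is a simple module for the Levi subgroup $LG_s=\dot w'LG_{s'}\dot w'^{-1}$. Moreover
$$M_{w'}\oplus M_w=\bigoplus_{u\in U_{w'}}uA=F[U_{w'}]\otimes A.$$

Taking the coefficient of $1$ is a nonzero map $V\to A$. It is $LG_s$-equivariant, because it takes the component of $M=\operatorname{Ind}_{P_{s'}}^GM^{s'}$ at the $LG_s$-fixed coset $w'P_{s'}$. It is therefore surjective.

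Choose a cocharacter $\lambda$ that is zero on $\alpha_s$ and positive on the other simple roots. It is positive on $\Phi_{w'}$, since $\alpha_s\notin\Phi_{w'}$. It centralizes $LG_s$ and acts by scalars on $\dot w'\sigma$, so it acts by scalars on $A$. Thus $V$ satisfies the hypotheses of Lemma 3. Taking $0\ne a\in\dot w'\sigma$ in that lemma shows that $V$ meets $M_{w'}$. ∎

## 4. The submodule lattice

Let $J\in\mathcal S$. We first extend $\sigma$ to $P_J$. For $s\in J$, it extends to $P_s$ with $U$ and $G_s$ acting trivially.

It also extends to $N_J=\langle L,\dot s:s\in J\rangle$ with each $\dot s$ acting trivially. Indeed, $N_J$ is presented over $L$ by the braid relations and the values of $\dot s^2$ and $\dot sl\dot s^{-1}l^{-1}$ for $l\in L$. These values lie in $L\cap G_s$.

By Tits' theorem [Ku, §5.1], $P_J$ is the amalgam of $N_J$ and the $P_s$, $s\in J$, along their intersections. So these extensions glue, compatibly as $J$ varies. Consequently $\operatorname{Ind}_P^{P_J}\sigma=F[P_J/P]\otimes\sigma$.

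Let $\mathrm{St}_J\subseteq F[P_J/P]$ be the submodule generated by $\eta_J$. By the Solomon–Tits theorem [AB, Theorem 4.73], it has basis $\{u\eta_J:u\in U_{w_J}\}$. Define
$$X_J=\operatorname{Ind}_{P_J}^G(\mathrm{St}_J\otimes\sigma)\subseteq M.$$
Then $X_\varnothing=M$. If $J\subseteq K$ then $X_K\subseteq X_J$, since $\eta_K$ is a signed sum of translates of $\eta_J$.

The elements $w$ with $J\subseteq R(w)$ are the products $yw_J$ with $y\in W^J$. So $X_J$ is the direct sum, over these $w$, of the $P$-modules
$$X_{J,w}=\bigoplus_{u\in U_y}u\dot y(\mathrm{St}_J\otimes\sigma).$$
Put $J(w)=R(w)\cap S(\sigma)$, which belongs to $\mathcal S$, and put $A_w=X_{J(w),w}$.

**Lemma 8.**

1. *$A_w\cong M_w$ as $P$-modules, and $X_J=\bigoplus_{J(w)\supseteq J}A_w$.*
2. *If $w=sw'>w'$ and $J(w)=J(w')$, there is a $P_s$-isomorphism $A_{w'}\oplus A_w\cong M_{w'}\oplus M_w$ carrying $A_{w'}$ onto $M_{w'}$.*
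3. *$A_{w_J}=\mathrm{St}_J\otimes\sigma$ is a simple $P_J$-module.*

*Proof.* (1) By the description of the basis of $\mathrm{St}_J$, the projection $X_{J,w}\to M_w$ is bijective. All other components of $X_{J,w}$ lie in cells of smaller length. This triangularity shows that the sum of the $A_w$ is direct.

If $J(w)\supseteq J$, then $A_w\subseteq X_J$. Conversely, given $x\in X_{J,w}$, subtract the element of $A_w$ with the same $M_w$-component. By triangularity, the difference lies in the sum of the $X_{J,w'}$ with $\ell(w')<\ell(w)$. Induction on length finishes the proof.

(2) The factorization of $U_y$ gives $A_w=\bigoplus_{u\in U_{\alpha_s}}u\dot sA_{w'}$. Hence $A_{w'}\oplus A_w=\operatorname{Ind}_P^{P_s}A_{w'}$. Now use (1).

(3) A nonzero submodule $V$ contains an element $\sum_i u_i\eta_J\otimes a_i$, with $u_i\in U_{w_J}$, whose component at the coset $P$ is nonzero. That component is $a=\sum_i a_i$.

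Choose $\lambda$ positive on $\Phi_{w_J}$. It acts by scalars on $\eta_J\otimes\sigma$, so $\sum_i u_i(t)(\eta_J\otimes a_i)\in V$ for $t\ne0$. Lemma 2, applied modulo $V$, gives $\eta_J\otimes a\in V$. This vector generates $\mathrm{St}_J\otimes\sigma$ under $P$. ∎

**Proof of Theorem A(1) and (2), assuming $(*)$.** By Lemma 8(1), for upward closed $\mathcal J$ we have
$$\sum_{J\in\mathcal J}X_J=\bigoplus_{J(w)\in\mathcal J}A_w.$$
So distinct families give distinct submodules.

Let $V$ be a submodule, and let $\mathcal J=\{J:X_J\subseteq V\}$. Suppose $V\neq\sum_{J\in\mathcal J}X_J$. Then $V$ meets the complement $\bigoplus_{J(w)\notin\mathcal J}A_w$. By Lemma 6, it meets some $A_w$ with $J=J(w)\notin\mathcal J$.

Apply Lemma 7 repeatedly with $\Sigma=S(\sigma)$, using Lemma 8(2). This shows that $V$ meets $A_{w_J}$. By Lemma 8(3), $V$ contains $A_{w_J}$, and hence $X_J$. This contradiction proves (1).

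By (1), each $E_J$ is simple. Enlarging $\mathcal J$ one element at a time gives a composition series with these factors.

It remains to distinguish them. For $K\in\mathcal S$, let $U(K)$ be generated by the $U_\beta$ with $\beta\in\Phi^+\setminus\Phi_{w_K}$. As a $P$-module, $E_J\cong\bigoplus_{J(w)=J}M_w$. In particular $E_J$ has a nonzero $U(J)$-fixed vector. If it has a nonzero $U(K)$-fixed vector, then (b) gives $w$ with $J(w)=J$ and $\Phi_w\subseteq\Phi_{w_K}$. Then $w\in W_K$, so $J\subseteq K$. By symmetry, $E_J\cong E_K$ forces $J=K$. ∎

## 5. Rank one

Condition $(*)$ is vacuous for trivial $\sigma$. The next proposition completes Theorem A.

**Proposition 9.** *If $\operatorname{char}F\ne\operatorname{char}k$ and $M^s$ is not simple, then $s\in S(\sigma)$.*

*Proof.* Let $0\neq V\subsetneq M^s$ be a submodule and put $A=M^s/V$. Since $\sigma$ is simple and generates $M^s$, it embeds in $A$. Some element of $V$ has a nonzero component in $\sigma$. So in $A$ there is a relation
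$$a=\sum_i u_ib_i,\qquad 0\ne a\in\sigma,\quad u_i\in U_{\alpha_s},\quad b_i\in\dot s\sigma.$$

Choose a cocharacter $\lambda$ with $s\lambda=-\lambda$ that is positive on $\alpha_s$. Applying $\lambda(t)$ gives
$$\theta(\lambda(t))^2a=\sum_i u_i(t)b_i.$$
By Lemma 5, the character $(\theta\circ\lambda)^2$ is polynomial, hence trivial. Lemma 2 now gives $a=\sum_i b_i$.

The images in $A$ of the simple $L$-modules $\sigma$ and $\dot s\sigma$ therefore coincide. So the image of $\sigma$ is $P_s$-stable, and it equals $A$. Hence $U_{\alpha_s}$ acts trivially on $A$, and so does its conjugate $U_{-\alpha_s}$. Thus $L\cap G_s$ acts trivially on $\sigma$. ∎

**Proposition 10.** *Let $G$ be split and put $\chi=\theta_s$. Then $M^s$ is simple if and only if $\chi$ is not polynomial. If $\operatorname{char}k=p>0$ and $\chi$ is polynomial and nontrivial, then $M^s$ has infinite length.*

*Proof.* Using $SL_2(k)\to G_s$, identify $M^s$ with the span of symbols $[v]$, for $0\ne v\in k^2$, modulo the relations $[tv]=\chi(t)[v]$. The line $\theta$ is $F[e_1]$. An element $\tau\in T$ acts as the scalar $\theta(\tau)$ times the matrix $\operatorname{diag}(1,\alpha_s(\tau)^{-1})$. So every $GL_2(k)$-stable subspace is a $P_s$-submodule.

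If $\chi=1$, then $M^s$ has a one-dimensional quotient. Assume from now on that $\chi\ne1$, and put $\chi(0)=0$.

Suppose $0\ne V\subsetneq M^s$ is a submodule. Define a linear form by $\varepsilon[(x,y)]=\chi(y)$. We claim that $\varepsilon(V)=0$.

Otherwise, some element of $V$ is congruent modulo $F[e_1]$ to $\sum c_iu_i[e_2]$, with $u_i\in U_{\alpha_s}$ and $\sum c_i\ne0$. Apply $\alpha_s^\vee(t)$ and then Lemma 2, working modulo the $P$-submodule $V+F[e_1]$. We get $[e_2]\in V+F[e_1]$, so $M^s/V$ is spanned by $[e_1]$. Since $SL_2(k)$ is perfect, this forces $\chi=1$. The claim follows.

Since $k$ is infinite, $V$ contains a nonzero element of the form $\sum c_i[(1,x_i)]$. Applying lower unitriangular matrices and then $\varepsilon$ gives $\sum c_i\chi(x+x_i)=0$ for all $x$. By Lemma 4, $\chi$ is polynomial.

Conversely, let $\chi=\iota_1\cdots\iota_m$ with $m\ge1$, where the $\iota_j$ take values in an algebraically closed field $F'\supseteq F$. Let $q$ be a power of $p$, or let $q=1$ in characteristic $0$. Consider the functions
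$$(x,y)\mapsto f\big(\iota_1(x)^{1/q},\iota_1(y)^{1/q}\big)\prod_{j=2}^ml_j\big(\iota_j(x),\iota_j(y)\big),$$
where $f$ is a binary form of degree $q$ and the $l_j$ are linear forms over $F'$. They define linear maps $M^s\to F'$. Their common kernel $V_q$ is a proper $GL_2(k)$-stable subspace.

On the line $y=1$, these functions are killed by all $(q+m)$-fold differences in $x$. Choosing increments with distinct subset sums shows that $V_q\ne0$. So $M^s$ is not simple.

In characteristic $p$ we have $V_{pq}\subseteq V_q$. Given finitely many points of $\mathbb P^1(k)$ and $q$ large, one of the functions vanishes at all of these points except a prescribed one. Hence $\bigcap_qV_q=0$, and $M^s$ is not Artinian. ∎

**Proof of Theorem B.** Part (2) is Proposition 10. Induction from $P_s$ to $G$ preserves strict inclusions of submodules, so Proposition 10 gives the "only if" assertions of (1) and (3). Theorem A gives the "if" assertions. ∎

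## 6. Algebraic extensions of $\mathbb Q$

In this section $F$ is algebraically closed of characteristic $0$. We use the following published results.

* **Malcev completion** [Qu, Appendix A]. Let $\mathbf N$ be a unipotent $\mathbb Q$-group, and let $\Lambda\subseteq\mathbf N(\mathbb Q)$ be a finitely generated Zariski dense subgroup. The regular functions on $\mathbf N_F$ restrict to exactly those linear forms on $F[\Lambda]$ that kill a power of the augmentation ideal $I$.
* **Artin–Rees property** [Pa, §11.2]. For such $\Lambda$, and finitely generated $F[\Lambda]$-modules $B\subseteq A$, we have $B\cap I^mA\subseteq IB$ for large $m$.
* **Segal's theorem** [Se]. A finitely generated abelian-by-nilpotent group has a residually nilpotent subgroup of finite index.
* **Translation** [Hu, §§7.6, 7.8]. In category $\mathcal O$, translation between two dominant integral weights is an equivalence of blocks. It matches the corresponding dual Verma modules.

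**Lemma 11.** *Let $\mathbf N$ be a unipotent $\mathbb Q$-group such that $N=\mathbf N(\mathbb Q)$ is contracted by $\lambda$. Let $\mathfrak a\subseteq F[N]$ be a $\lambda$-stable left ideal. If $b\in F[N]$ is killed by every regular function on $\mathbf N_F$ that kills $\mathfrak a$, then $b\in\mathfrak a$.*

*Proof.* Let $\mathcal R$ be the ring of regular functions and $\mathfrak n$ the Lie algebra. With the grading given by $\lambda$, the space $\mathcal R$ is the graded dual of the Noetherian enveloping algebra of $\mathfrak n$. So its graded $\mathfrak n$-submodules satisfy the descending chain condition. By passing to leading terms, so do all its $\mathfrak n$-submodules.

Let $\Lambda$ range over the finitely generated Zariski dense subgroups of $N$ with $b\in F[\Lambda]$. The annihilators in $\mathcal R$ of the left ideals $\mathfrak a\cap F[\Lambda]$ form a directed decreasing family of $\mathfrak n$-submodules. For some $\Lambda$, this annihilator therefore equals the annihilator of $\mathfrak a$. By Malcev completion,
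$$b\in(\mathfrak a\cap F[\Lambda])+I^m\quad\text{for all }m.$$
The Artin–Rees property now gives $r=\sum c_uu$ with $\sum c_u=1$ and $rb\in\mathfrak a$.

Let $\Lambda_1=N\cap GL_d(\mathbb Z)$, a finitely generated nilpotent group. Let $C\subseteq F^\times$ be generated by the nonzero coefficients of $r$ and $b$. Let $A$ be the $\mathbb Z[C\times\Lambda_1]$-submodule of $F[N]/\mathfrak a$ generated by $1$.

By Segal's theorem, $A\rtimes(C\times\Lambda_1)$ has a residually nilpotent normal subgroup $H$ of some finite index $e$. Put $\Lambda_2=H\cap\Lambda_1$, and let $I_2$ be the augmentation ideal of $\mathbb Z[\Lambda_2]$. Then $eI_2^mA$ lies in the $(m+1)$-st term of the lower central series of $H$. Since $A$ is torsion-free, $\bigcap_mI_2^mA=0$.

Every $u\in N$ has an $e$-th root in $N$. For a sufficiently divisible positive integer $n$ we have $u^{1/e}(n)\in\Lambda_1$, and hence $u(n)\in\Lambda_2$. Choose one $n$ that works for all $u$ in the supports of $r$ and $b$.

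Let $\bar b\in A$ be the class of $\lambda(n)b\lambda(n)^{-1}$. Conjugating the relation $rb\in\mathfrak a$ gives
$$\bar b=\sum_uc_u(1-u(n))\bar b.$$
Iterating shows that $\bar b\in\bigcap_m I_2^mA=0$. Since $\mathfrak a$ is $\lambda$-stable, $b\in\mathfrak a$. ∎

**Proposition 12.** *Let $\mathbf G$ be split, semisimple and simply connected, let $k$ be algebraic over $\mathbb Q$, and suppose $\Pi(\theta)=S$. Then $M(\theta)$ has length at most $2^{|S|}$.*

*Proof.* A finite strict chain of submodules stays strict after intersection with the corresponding induced module over a sufficiently large number field. So we may assume that $k$ is a number field.

Let $\mathbf H=(\operatorname{Res}_{k/\mathbb Q}\mathbf G)_F$, with Lie algebra $\mathfrak h$. Let $\mathbf B$ be the Borel subgroup given by $P$, and let $\mathbf N$ be the opposite unipotent subgroup. The group $G$ is Zariski dense in $\mathbf H$, and $\theta$ is the restriction of a dominant weight $\omega$.

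For $\mu\in\{0,\omega\}$, write $M(\mu)$ for the module induced from $\mu|_P$. Thus $M(0)=F[G/P]$. Let $\mathcal R_\mu$ be the space of regular functions $\varphi$ on $\mathbf N\mathbf B$ satisfying $\varphi(gb)=\varphi(g)\mu(b)$ for $b\in\mathbf B$. Under differentiation of left translations, $\mathcal R_\mu$ is the dual Verma module of highest weight $-\mu$ for the opposite Borel subalgebra.

For $v=\sum c_ig_i\otimes1\in M(\mu)$, define the rational function $\varphi_v(g)=\sum c_i\varphi(gg_i)$. For a submodule $V\subseteq M(\mu)$, put
$$V^\perp=\{\varphi\in\mathcal R_\mu:\varphi_v=0\text{ for all }v\in V\}.$$
This is an $\mathfrak h$-submodule, because left and right translations commute.

*Step 1: $V^\perp$ determines $V$.* Let $U^-=G\cap\mathbf N$ and $\mathfrak a=\{x\in F[U^-]:x\otimes1\in V\}$. This is a $T$-stable left ideal. Given $v\in V$, a Zariski dense set of elements of $G$ moves the support of $v$ into $U^-P/P$. It follows that $\mathfrak a$ determines $V$, and that $V^\perp$ is the annihilator of $\mathfrak a$ in $\mathcal R_\mu$. By Lemma 11, this annihilator determines $\mathfrak a$.

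*Step 2: comparison with $F[G/P]$.* Let $E\subseteq\mathcal R_\omega$ be the finite-dimensional simple module of functions that are regular on all of $\mathbf H$. There is a $G$-map
$$M(\omega)\otimes E\to M(0),\qquad(g\otimes1)\otimes f\mapsto f(g)\,gP.$$
For a submodule $V\subseteq M(\omega)$, let $V'$ be the image of $V\otimes E$. Since $E$ is stable under left translation by $\mathbf H$, the definitions give
$$(V')^\perp=\{\psi\in\mathcal R_0:\psi E\subseteq V^\perp\}.$$

The translation functor $\Theta$ from $-\omega$ to $0$ sends a module $Y$ to the summand of $\operatorname{Hom}(E,Y)$ with trivial generalized infinitesimal character. The map $\psi\mapsto(f\mapsto\psi f)$ is an injective $\mathfrak h$-map from $\mathcal R_0$ into $\Theta(\mathcal R_\omega)$. Since $\Theta(\mathcal R_\omega)\cong\mathcal R_0$, it is bijective. Under this identification, the last formula reads
$$(V')^\perp=\Theta(V^\perp).$$

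The functor $\Theta$ is an equivalence. Together with Step 1, this shows that $V_1\subsetneq V_2$ implies $V_1'\subsetneq V_2'$. By Theorem A, $M(0)$ has length $2^{|S|}$. ∎

**Proof of Theorem C.** Put $\Pi=\Pi(\theta)$. Apply Proposition 12 to the simply connected cover of the derived group of the Levi subgroup of $P_\Pi$. It shows that $\operatorname{Ind}_P^{P_\Pi}\theta$ has length at most $2^{|\Pi|}$.

We shall find $2^{|\Pi|}$ simple subquotients of this module whose inductions to $G$ are simple and pairwise non-isomorphic. They must then be all its composition factors, and the theorem follows by exactness of induction.

*Step 1: parabolic quotients.* For $K\subseteq\Pi$, the module $\operatorname{Ind}_P^{P_K}\theta$ has a finite-dimensional simple quotient $Q_K$ on which $U$ acts unipotently, with $Q_K^U$ equal to the line $\theta$.

To construct it, note that on the simply connected cover of the derived Levi subgroup, $\theta$ is a product of dominant weights twisted by distinct embeddings $\iota:k\to F$. Take the tensor product of the corresponding twisted simple modules. Let $T$ act by $\theta\prod(\iota\circ\alpha_s)^{-n_{\iota,s}}$ on the weight space of depth $(n_{\iota,s})$, and let the unipotent radical of $P_K$ act trivially.

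For $K\subseteq K'$, the $P_K$-submodule of $Q_{K'}$ generated by $\theta$ is $Q_K$. Putting $I_K=\operatorname{Ind}_{P_K}^GQ_K$, we obtain compatible surjections $M\to I_K\to I_{K'}$. We have
$$I_K=\bigoplus_{w\in W^K}B_w,\qquad B_w=\bigoplus_{u\in U_w}u\dot wQ_K.$$
For $w\in W^K$, the module $M_w$ embeds in $B_w$, and we identify it with its image.

*Step 2: every nonzero $U$-submodule $V$ of $I_K$ meets some $M_w$ with $w\in W^K$.* The $U$-module $B_w$ has a finite filtration with factors $F[C_w]$, so it satisfies (a) and (b). By Lemma 6 and (a), some $V\cap B_w$ contains a nonzero $U^w$-fixed vector $\sum_u u\dot wq_u$.

The divisible group $U^w$ permutes the finite support of this vector in $G/P_K$, so it fixes the support pointwise. If $q_u\ne0$, then $U^w\subseteq uU^wu^{-1}$, and equality holds by dimension. So $q_u$ is fixed by $\dot w^{-1}U^w\dot w$, which contains $U_{w_K}$. Hence $q_u\in Q_K^U=\theta$, and the vector lies in $M_w$.

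*Step 3: the subquotients.* Put $J=\Pi\setminus K$, and identify $M_{w_J}$ with $F[U_{w_J}]$. For $s\in J$, the kernel of $M_{w_J}\to I_{K\cup\{s\}}$ is a nonzero left ideal. Indeed, for $\beta=-w_J\alpha_s$, the infinite-dimensional space $F[U_\beta]$ maps into the finite-dimensional space $\dot w_JQ_{K\cup\{s\}}$.

The group algebra of a torsion-free nilpotent group is an Ore domain, so these finitely many kernels have nonzero intersection. The module $\operatorname{Ind}_{P_K}^{P_\Pi}Q_K$ has finite length and contains $M_{w_J}$. It therefore contains a simple submodule $\tau_K$ that maps to zero in $I_{K\cup\{s\}}$ for every $s\in J$. Put
$$D_K=\operatorname{Ind}_{P_\Pi}^G\tau_K\subseteq I_K.$$

If $D_K$ meets $M_w$ with $w\in W^K$, then $R(w)\cap\Pi=J$. Otherwise $w\in W^{K\cup\{s\}}$ for some $s\in J$, and $M_w$ would embed in $I_{K\cup\{s\}}$.

*Step 4: $D_K$ is simple.* A nonzero submodule $V\subseteq D_K$ meets such an $M_w$, by Step 2. By Proposition 10, Lemma 7 applies with $\Sigma=\Pi$, and its steps stay inside $W^K$. So $V$ meets $M_{w_J}$, which lies in $\operatorname{Ind}_{P_K}^{P_\Pi}Q_K$. The intersection of that module with $D_K$ is $\tau_K$. Hence $V\supseteq\tau_K$, and $V=D_K$.

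*Step 5: the $D_K$ are distinct.* For $J'\subseteq\Pi$, let $U(J')$ be the unipotent radical of $P_{J'}$. Since $D_K$ meets $M_{w_J}$, it has nonzero $U(J)$-fixed vectors.

The $U(J')$-fixed vectors of $D_K$ form a $U$-submodule. If it is nonzero, it meets some $M_w$ with $J\subseteq R(w)$, by Steps 2 and 3. By (b), $\Phi_w\subseteq\Phi_{w_{J'}}$, so $J\subseteq J'$. Thus the isomorphism class of $D_K$ determines $J$, and hence $K$. ∎

**Remark.** The algebraicity of $k$ cannot be dropped from Theorem C. Let $k\subseteq F$ have a nonzero derivation $\delta$, and take $G=SL_2(k)$ and $\theta_s(t)=t^2$. The binary quadratic forms span a three-dimensional $G$-stable space of linear forms on $M(\theta)$. Adjoining the function $x\delta(y)-y\delta(x)$ gives a four-dimensional $G$-stable space. So $M(\theta)$ has length at least $3$.
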